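\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usetikzlibrary{arrows.meta,decorations.markings}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\adm}{\operatorname{adm}}
\newcommand{\qdeg}{\operatorname{qdeg}}
\newcommand{\adeg}{\operatorname{adeg}}
\newcommand{\brak}[1]{\left\langle #1\right\rangle}
\newcommand{\qbin}[2]{\genfrac[]{0pt}{}{#1}{#2}_q}

\tikzset{ar/.style={postaction={decorate,decoration={markings,
  mark=at position .6 with {\arrow{Stealth}}}}}}
\newcommand{\lad}[1]{\begin{tikzpicture}[baseline=.7cm,scale=.8]
  \draw (0,0)--(0,2) (1.3,0)--(1.3,2); #1 \end{tikzpicture}}
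\newcommand{\rungE}[2]{\draw[ar] (1.3,#1)--(0,#1) node[midway,above]{$\scriptstyle #2$};}
\newcommand{\rungF}[2]{\draw[ar] (0,#1)--(1.3,#1) node[midway,above]{$\scriptstyle #2$};}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{State spaces of annular $\mathfrak{gl}_N$ webs via determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Akhmechet's theorem that state spaces of annular $\gl_N$ webs are free, with graded rank given by the annular MOY calculus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Murakami, Ohtsuki and Yamada \cite{MOY} compute the exterior colored $\gl_N$ link polynomial by means of \emph{webs}, planar graphs which are evaluated using a list of local relations. Robert and Wagner \cite{RW} categorified this MOY calculus. They gave a state sum for closed foams and showed that the universal construction \cite{BHMV} turns it into free modules, the \emph{state spaces}, whose graded ranks are the web evaluations.

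To treat links in the thickened annulus, Akhmechet and Khovanov \cite{AK} let $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ foams cross a fixed line in $\RR^3$. Akhmechet then developed these \emph{anchored} foams for $\gl_N$. The main result of that work \cite[Theorem 3.21]{Akh} says that the state space of an annular web is a finitely generated free graded module over $R_N=\Z[x_1,\ldots,x_N]$, and that its graded rank is computed by the MOY relations together with a relation for essential circles. Our purpose is to give a simpler proof.

The proof in \cite{Akh} has two parts. First, every MOY relation is lifted to an isomorphism. This rests on the foam identities of \cite{RW}, which require explicit inverse maps, a careful accounting of signs, and an appendix on Schur polynomials. Second, webs are simplified using a count of faces, cycle moves,\footnote{Cycle moves are used there to convert one type of square face with thicknesses $1$ and $2$ into two others. They exchange these thicknesses only when $N=3$, and we were unable to follow this step for larger $N$. It has no counterpart below.} and Wu's double induction on thickness \cite{Wu}.

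Our main idea is that no inverse map has to be constructed. A foam has a matrix, indexed by the colorings of its boundary webs, and applying foams to a basis multiplies the Gram determinant by the square of the determinant of this matrix. If the new Gram determinant has degree zero then it is an integer. It equals $\pm1$ as soon as it is nonzero modulo every prime, and this forces the new elements to be a basis. The matrices we meet are of permutation, Vandermonde and Cauchy--Vandermonde type, and we never need to know the signs in them. For the second part, we draw a web as a closed ladder whose uprights may point either way, and run one induction which exchanges two rungs.

The only theorem about foams that we import is that the Robert--Wagner state sum is a polynomial. We use neither their local relations, nor their theorem on planar state spaces, nor any lemma of \cite{Akh}. The argument also shows that the pairing on each state space is perfect.

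Several ingredients are borrowed. Ladders come from Cautis--Kamnitzer--Morrison \cite{CKM}; for mixed orientations compare \cite{QS, QW}. Our induction is a variant of the annular evaluation algorithm of Queffelec--Rose \cite[Lemma 5.2]{QR}, which Queffelec--Wedrich \cite{QW} applied to arbitrary closed annular webs. The foams in Section \ref{sec:local} are the ladder foams of \cite{QRfoams}, and the map we use for the square is the usual one in $\mathfrak{sl}_2$ categorification \cite{CR, Lauda}. Splitting foams according to colorings is familiar from deformed link homology \cite{RoseWedrich}, and the passage of freeness to direct summands is used in \cite{Akh} as well. We have not seen the proof of Lemma \ref{lem:integral} or the determinant criterion of Lemma \ref{lem:criterion} in the literature on foams.

Section \ref{sec:webs} recalls the definitions and trades the MOY relations for a shorter list. Section \ref{sec:criterion} proves the determinant criterion, Section \ref{sec:local} verifies it for the shorter list, and Section \ref{sec:main} deduces the main result, Theorem \ref{thm:main}.

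\section{Webs and foams}
\label{sec:webs}

\subsection{MOY webs and ladders}

Throughout, $N\geq 1$ and $[N]=\{1,\ldots,N\}$. We write $[n]_q=(q^n-q^{-n})/(q-q^{-1})$ and $\qbin{n}{t}=\prod_{k=1}^t [n+1-k]_q/[k]_q$.

An \emph{annular web} is a finite oriented trivalent graph in $\RR^2\setminus\{0\}$, possibly with vertexless loops, whose edges have \emph{thicknesses} in $\{0,\ldots,N\}$. Each vertex either \emph{merges} two edges of thicknesses $a,b$ into one of thickness $a+b$, or \emph{splits} one edge into two in the same way. A \emph{coloring} assigns an $a$-element subset of $[N]$ to each edge of thickness $a$, so that at each vertex the thick edge gets the disjoint union of the other two subsets. The set of colorings of $\Gamma$ is $\col(\Gamma)$. Local relations take place in disks missing the puncture, and a diagram with a thickness outside $\{0,\ldots,N\}$ stands for zero.

A \emph{ladder} consists of vertical \emph{uprights}, each oriented either up or down, and horizontal \emph{rungs} at distinct heights joining neighboring uprights. An edge of an upright with color $A$ \emph{holds} the set $A$ if it points up, and the set $[N]\setminus A$ if it points down. The size of the set held is the \emph{load} of the edge. The coloring condition now takes the same form for all orientations: reading upwards, a rung transfers its color from the set held by the upright it leaves to the set held by the upright it enters.

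For a ladder with two uprights, let $\sE^{(r)}$ and $\sF^{(r)}$ denote a leftward and a rightward rung of thickness $r$, with $\sE=\sE^{(1)}$ and $\sF=\sF^{(1)}$. The rightmost letter of a word is the lowest rung, and $\id$ is the ladder without rungs. Let $\lambda$ be the left load minus the right load at the bottom.

The \emph{MOY relations} are relations (a)--(g) of \cite[Figure 2]{Akh}. Relation (b) is \emph{associativity}, which equates the two ways of splitting an edge into three. Once edges of thickness $0$ are erased, the other six are the instances of
\begin{equation}
\label{eq:MOY}
\sF^{(s)}\sE^{(r)}=\sum_{t\geq 0}\qbin{s-r-\lambda}{t}\,\sE^{(r-t)}\sF^{(s-t)}
\end{equation}
listed below.\footnote{The sum in (g) is printed in \cite{Akh} with upper limit $j$; this should be $i$.}
\[
\begin{array}{l|cccccc}
 & \text{(a)} & \text{(c)} & \text{(d)} & \text{(e)} & \text{(f)} & \text{(g)}\\ \hline
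\text{uprights} & \uparrow\downarrow & \uparrow\uparrow & \uparrow\downarrow & \uparrow\downarrow & \uparrow\uparrow & \uparrow\uparrow\\
\text{bottom thicknesses} & (0,0) & (0,i+j) & (i,0) & (i,i) & (1,k+i-1) & (j,i+l)\\
(r,s) & (i,i) & (i,i) & (j,j) & (1,i) & (i+j-1,j) & (k,j+k-i)
\end{array}
\]
Thus (a) removes a circle, (c) and (d) remove digons, and the rest concern squares. As usual, the relations may be reflected, all orientations in them may be reversed, and edges of thickness $0$ may be erased.

We will work instead with the following list, in which uprights are oriented arbitrarily.
\begin{enumerate}
\item[(R1)] Erasing the edges and loops of thickness $0$.
\item[(R2)] Associativity of splits and of merges.
\item[(R3)] $\sE\sE^{(k-1)}=[k]_q\,\sE^{(k)}$ for $k\geq 2$.
\item[(R4)] $\sE\sF=\sF\sE+[\lambda]_q\id$.
\item[(R5)] Adding a small circle of thickness $k$ around the puncture multiplies a web by $\sum_{\#A=k}\prod_{i\in A}a_i^{\pm1}$. Here $A\subset[N]$, and the sign is $+$ if the circle is counterclockwise and $-$ otherwise.
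\end{enumerate}
Relations (R3) and (R4) are drawn in Figure \ref{fig:relations}, and (R5) is the essential circle relation of \cite{Akh}.

\begin{figure}[ht]
\[
\lad{\rungE{.5}{k-1}\rungE{1.4}{1}}\;=\;[k]_q\ \lad{\rungE{1}{k}}
\hspace{4em}
\lad{\rungF{.5}{1}\rungE{1.4}{1}}\;=\;\lad{\rungE{.5}{1}\rungF{1.4}{1}}\;+\;[\lambda]_q\ \lad{}
\]
\caption{Relations (R3) and (R4).}
\label{fig:relations}
\end{figure}

\begin{lemma}
\label{lem:equivalent}
Over $\Q(q)$, the MOY relations and {\rm (R1)--(R4)} imply each other.
\end{lemma}

\begin{proof}
By (R3) and its rotation through $\pi$, the rungs $\sE^{(r)}$ and $\sF^{(r)}$ are the divided powers of $\sE$ and $\sF$. Then \eqref{eq:MOY} is the standard consequence of the $\mathfrak{sl}_2$ relation (R4), see \cite[23.1.3]{Lusztig}. The same holds after reflecting or reversing orientations, since either operation exchanges $\sE$ with $\sF$ and negates $\lambda$.

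Conversely, (R3) follows from (b), applied on both uprights, and (c). For parallel uprights, (R4) is (g) with $i=j$ and $k=1$. For opposite uprights of thicknesses $a$ and $b$, it reads
\[
S=S'+[N-a-b]_q\id,
\]
where the middle thicknesses are $a+1,b+1$ in $S$ and $a-1,b-1$ in $S'$. If $ab=0$ this is (d). Otherwise, place a circle of thickness $1$ between the uprights, running parallel to both. Consider three ways for it to pass the first upright: it misses it ($O$), merges with it and splits off again ($T$), or forms with it a square with middle thicknesses $a-1,2$ ($X$). The parallel case gives $T=X-[a-1]_qO$, and likewise at the second upright. Recording the choices at the two uprights as a pair, we get
\[
S=(T,T)=(X,X)-[b-1]_q(X,O)-[a-1]_q(O,T).
\]
Relations (c), (d), and (e) with $i=1$ give
\[
(X,X)=S'+[N-2]_q[a]_q[b]_q\id,\quad (X,O)=[N-1]_q[a]_q\id,\quad (O,T)=[N-b]_q\id.
\]
Now apply the identity $[m]_q[n]_q-[m+1]_q[n-1]_q=[m-n+1]_q$ twice.
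\end{proof}

\subsection{Anchored foam evaluation}

We recall the definitions from \cite{RW, Akh}. A \emph{foam} $F:\Gamma_0\to\Gamma_1$ is a compact $2$-complex in $\RR^2\times[0,1]$ with bottom $\Gamma_0$ and top $\Gamma_1$. Locally it is a plane, a web vertex times an interval, or the cone which interpolates between the two sides of (R2). Its facets have orientations and thicknesses. Its \emph{bindings}, where three facets meet, are oriented as the boundary of the two thin facets and against the boundary of the thick one. A facet $f$ of thickness $a$ is decorated by a homogeneous symmetric polynomial $P_f\in\Z[y_1,\ldots,y_a]$, which is $1$ unless specified.

All our foams are \emph{anchored}: they meet the line $\LL=\{0\}\times\RR$ transversely in interiors of facets, and each intersection point $p$ has a label $\ell(p)\subset[N]$ whose size is the thickness at $p$. Let $s(p)=\pm1$ be the sign of the intersection, normalized to be $+1$ for a cup bounding a counterclockwise circle.

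Colorings of foams are defined as for webs, with facets in place of edges. A coloring $c$ is \emph{admissible}, written $c\in\adm(F)$, if $c(p)=\ell(p)$ for all $p\in F\cap\LL$. Any coloring determines the following data, where $i<j$.
\begin{itemize}
\item The oriented surface $F_i$ formed by the facets whose color contains $i$.
\item The surface $F_{ij}=F_{ji}$ formed by the facets whose color contains exactly one of $i,j$.
\item The oriented $1$-manifold $\Theta_{ij}$ formed by the \emph{positive} $(i,j)$ bindings. These are the bindings around which the left-hand rule meets a thin facet containing $i$, a thin facet containing $j$, and the thick facet, in this order.
\item The polynomial $P(F,c)=\prod_f P_f(c(f))$, where $P_f(A)$ is $P_f$ evaluated at $(x_i)_{i\in A}$.
\end{itemize}
If $F$ is closed, let $\theta_{ij}$ be the number of circles in $\Theta_{ij}$. The anchored evaluation is
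\begin{equation}
\label{eq:evaluation}
\brak{F}=\sum_{c\in\adm(F)}(-1)^{\sum_i i\chi(F_i)/2+\sum_{i<j}\theta_{ij}}\,P(F,c)\prod_{i<j}(x_i-x_j)^{-\chi(F_{ij}\setminus\LL)/2}.
\end{equation}
Puncturing $F_{ij}$ accounts for the factor $\widetilde Q$ of \cite{Akh}, which contributes $(x_i-x_j)^{1/2}$ for each point of $F_{ij}\cap\LL$. The Robert--Wagner evaluation $\brak{F}_{\rm RW}$ ignores $\LL$: it is the same sum taken over all colorings, with $F_{ij}$ in place of $F_{ij}\setminus\LL$.

\begin{theorem}[{\cite[Proposition 2.19]{RW}}]
\label{thm:RW}
For every closed foam $F$, the evaluation $\brak{F}_{\rm RW}$ lies in $R_N=\Z[x_1,\ldots,x_N]$.
\end{theorem}

Give each $x_i$ degree $2$. For $A\subset [N]$ let $w_A\in\Z^N$ be its indicator vector. The two degrees of a foam are
\[
\qdeg F=\deg P(F,c)-\sum_{i<j}\chi(F_{ij}\setminus\LL),\qquad \adeg F=\sum_p s(p)\,w_{\ell(p)}.
\]
The first does not depend on $c$: counting the surfaces $F_{ij}$ which contain each stratum turns it into the formula in terms of thicknesses used in \cite{Akh}. For any coloring of a closed foam, $F_i$ has intersection number zero with $\LL$, so
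\begin{equation}
\label{eq:balance}
\sum_{p\,:\ i\in c(p)}s(p)=0\qquad\text{for all } i\in[N].
\end{equation}
Hence $\brak{F}$, which is homogeneous of degree $\qdeg F$, vanishes unless $\adeg F=0$.

Let $\overline F:\Gamma_1\to\Gamma_0$ be the mirror image of $F$. The free $R_N$-module on the foams $\varnothing\to\Gamma$ has the bilinear form $\brak{F,G}=\brak{\overline FG}$, and its quotient by the kernel of the form is the \emph{state space} $\brak{\Gamma}$. By the previous paragraph it is graded by $(\qdeg,\adeg)\in\Z\oplus\Z^N$. In graded ranks we record these degrees by the variables $q$ and $a_1,\ldots,a_N$. Foams act on state spaces by composition.

\section{State spaces of annular webs}

\subsection{Coloring matrices and their determinants}
\label{sec:criterion}

We begin by trading anchor points for decorations.

\begin{lemma}
\label{lem:integral}
For every closed foam $F$, the evaluation $\brak{F}$ lies in $R_N$.
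\end{lemma}

\begin{proof}
For $A\subset[N]$ of size $a$, consider the factorial Schur polynomial (see \cite{MS})
\[
\sigma_A^+=\det\Big(\prod_{j<i}(y_k-x_j)\Big)_{i\in A,\ 1\leq k\leq a}\Big/\prod_{k<l}(y_l-y_k).
\]
It is a symmetric polynomial in $y_1,\ldots,y_a$ with coefficients in $R_N$. If $\sigma_A^+(B)\neq0$, then some bijection $A\to B$ weakly increases every element, so either $B=A$ or $\sum B>\sum A$. For $B=A$ the matrix is triangular, and $\sigma^+_A(A)=\pm\prod(x_i-x_j)$, the product being over $i\in A$ and $j\notin A$ with $j<i$. Define $\sigma_A^-$ using $j>i$ in place of $j<i$. It has the same properties with the inequalities reversed.

We may assume that $\adm(F)\neq\varnothing$, so that the labels satisfy \eqref{eq:balance}. Let $F'$ be $F$ with its decoration multiplied by $\sigma_{\ell(p)}^{s(p)}$ at each anchor point $p$. By \eqref{eq:balance}, every coloring satisfies
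\[
\sum_p s(p)\Big(\sum c(p)-\sum\ell(p)\Big)=0.
\]
If $c$ contributes to $\brak{F'}_{\rm RW}$, then each term is nonnegative, and is zero only when $c(p)=\ell(p)$. So only admissible colorings contribute.

Fix $j<i$, and let $\varepsilon(p)$ be $s(p)$ times the difference of the $i$-th and $j$-th coordinates of $w_{\ell(p)}$. For an admissible coloring, $p$ lies on $F_{ij}$ when $\varepsilon(p)\neq0$, and the new decoration at $p$ supplies a factor $x_i-x_j$ when $\varepsilon(p)=1$. Since $\sum_p\varepsilon(p)=0$, there are $\#(F_{ij}\cap\LL)/2$ such factors. Therefore $\brak{F}=\pm\brak{F'}_{\rm RW}$. Expanding the decorations $R_N$-linearly, we conclude by Theorem \ref{thm:RW}.
\end{proof}

Next we extend \eqref{eq:evaluation} to foams with boundary. Let $\Lambda\supset R_N$ be the graded ring obtained by inverting the differences $x_i-x_j$, $i<j$, and formally adjoining their square roots and $\sqrt{-1}$.

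\begin{lemma}
\label{lem:matrix}
There are powers $\zeta(F,c)$ of $\sqrt{-1}$, independent of decorations, with the following property. For $F:\Gamma_0\to\Gamma_1$ define a $\col(\Gamma_1)\times\col(\Gamma_0)$ matrix over $\Lambda$ by
\[
M(F)_{c_1,c_0}=\sum_c\zeta(F,c)\,P(F,c)\prod_{i<j}(x_i-x_j)^{-\chi(F_{ij}\setminus\LL)/2},
\]
where $c\in\adm(F)$ runs over the extensions of $c_0$ and $c_1$. Then $M(GF)=M(G)M(F)$ and $M(\overline F)=M(F)^T$, and $M(F)=\brak{F}$ when $F$ is closed.
\end{lemma}

\begin{proof}
Under composition decorations multiply, and Euler characteristics add because the surfaces are glued along circles. Only $\theta_{ij}$ needs attention.

The ends of $\Theta_{ij}$ on a colored web are the vertices where $i$ and $j$ merge or split with $i$ on a prescribed side of the flow. These include equally many merges and splits, since the difference is the intersection number of the closed plane curves colored $i$ and $j$. For every colored web, fix a system of abstract arcs matching these merges with these splits.

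Close up $\Theta_{ij}$ at the top and bottom using these arcs, and let $\theta_{ij}$ be the number of resulting circles minus half the number of arcs used. The closure for $GF$ is obtained from the closures for $F$ and $G$ by one oriented surgery for each arc of the middle web, and each surgery changes the number of circles by $\pm1$. So $\theta_{ij}$ is additive modulo $2$. Take $\zeta(F,c)$ to be $\sqrt{-1}$ raised to the power $\sum_i i\chi(F_i)+2\sum_{i<j}\theta_{ij}$.

Passing to $\overline F$ reverses both handedness and the orientations of bindings. It therefore preserves $\Theta_{ij}$, and every term of the sum is unchanged.
\end{proof}

By \emph{reduction modulo a prime $p$} we mean a homomorphism from $\Lambda$ to an algebraic closure of $\mathbb{F}_p(x_1,\ldots,x_N)$ which sends $x_i$ to $x_i$.

\begin{definition}
A web $\Gamma$ is \emph{unimodular} if $\brak{\Gamma}$ is a free graded module of rank $\#\col(\Gamma)$ whose form has Gram determinant $\pm1$.

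A \emph{decomposition} of $\Gamma$ is a finite list of foams $\Phi_\alpha:\Gamma_\alpha\to\Gamma$ such that the matrix $M=\big(M(\Phi_1)\mid M(\Phi_2)\mid\cdots\big)$ is square, and $\det M$ has degree $0$ and is nonzero modulo every prime.
\end{definition}

The empty web is unimodular, since by Lemmas \ref{lem:integral} and \ref{lem:matrix} a closed foam $F$ is equal in $\brak{\varnothing}$ to $\brak{F}$ times the empty foam.

\begin{lemma}
\label{lem:criterion}
Given a decomposition, $\Gamma$ is unimodular if and only if all the $\Gamma_\alpha$ are. In that case the foams $\Phi_\alpha$ induce an isomorphism $\bigoplus_\alpha\brak{\Gamma_\alpha}\to\brak{\Gamma}$.
\end{lemma}

\begin{proof}
Let $V=\bigoplus_\alpha\brak{\Gamma_\alpha}$ be the orthogonal sum, let $W=\brak{\Gamma}$, and let $n$ be the size of $M$. A combination of foams $v$ representing an element of $V$ or $W$ has a vector $M(v)\in\Lambda^n$, and $\brak{v,v'}=M(v)^TM(v')$. The maps $V\to W$ and $W\to V$ given by the $\Phi_\alpha$ and the $\overline{\Phi}_\alpha$ multiply these vectors by $M$ and $M^T$.

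Suppose that one of $V,W$ has a basis of $n$ elements with Gram determinant $\pm1$. Its image $b_1,\ldots,b_n$ in the other has Gram determinant $\pm(\det M)^2$. This lies in $R_N$ by Lemma \ref{lem:integral} and has degree $0$, so it is an integer. No prime divides it, so it is $\pm1$. We can therefore subtract from any element an $R_N$-combination of the $b_k$ so that the remainder $v$ is orthogonal to all of them. The vectors $M(b_k)$ form a basis of $\Lambda^n$, so $M(v)=0$, and $v$ is zero in the state space. Thus the $b_k$ are again a basis with Gram determinant $\pm1$.

It remains to see that if $V$ has such a basis, then each $\Gamma_\alpha$ is unimodular. The summand $\brak{\Gamma_\alpha}$ is finitely generated, graded and projective, hence graded free by the graded Nakayama lemma. The Gram determinants of the summands multiply to $\pm1$, so each is $\pm1$. The invertible Gram matrix of $\brak{\Gamma_\alpha}$ factors through $\Lambda^{\col(\Gamma_\alpha)}$, so its size is at most $\#\col(\Gamma_\alpha)$. Equality holds because the sizes add up to $n$.
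\end{proof}

\subsection{Local relations}
\label{sec:local}

Let $D$ be a web in the square $[0,1]^2$ with ends on the top and bottom sides. Then
\[
\Phi_D=\big(\{0,1\}\times[0,1]^2\big)\cup\big([0,1]\times D\big)
\]
is a foam between ladders with two uprights, which we extend by the identity on the rest of a web. The uprights sweep out the two \emph{walls} $\{0,1\}\times[0,1]^2$. The ends of $D$ on one side, read from left to right, are the rungs from lowest to highest, with upward ends for $\sE$ and downward ends for $\sF$. Crossing an edge of $D$ transfers its color between the sets held by the walls. Figure \ref{fig:D} shows the four webs $D$ that we need.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\foreach \x in {0,3.2,6.4,9.6} \draw[gray,densely dotted] (\x,0) rectangle (\x+2,2);
\draw[ar] (1,1.2)--(1,2) node[midway,right]{$\scriptstyle 0$};
\draw[ar] (1,1.2) arc (90:450:.35);
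\node at (1.55,.8) {$\scriptstyle 0$};
\node at (1,-.4) {$Z$};
\begin{scope}[shift={(3.2,0)}]
\draw[ar] (1,0)--(1,1) node[midway,right]{$\scriptstyle k$};
\draw[ar] (1,1)--(.4,2) node[above]{$\scriptstyle k-1$};
\draw[ar] (1,1)--(1.6,2) node[above]{$\scriptstyle 1$};
\node at (1,-.4) {$Y$};
\end{scope}
\begin{scope}[shift={(6.4,0)}]
\draw[ar] (.4,2) .. controls (.4,.7) and (1.6,.7) .. (1.6,2);
\node at (1,.75) {$\scriptstyle 1$};
\node at (1,-.4) {$U$};
\end{scope}
\begin{scope}[shift={(9.6,0)}]
\draw[ar] (.3,0)--(.6,1);
\draw[ar] (.3,2)--(.6,1);
\draw[ar] (.6,1)--(1.4,1) node[midway,above]{$\scriptstyle 2$};
\draw[ar] (1.4,1)--(1.7,2);
\draw[ar] (1.4,1)--(1.7,0);
\node at (1,-.4) {$H$};
\end{scope}
\end{tikzpicture}
\caption{Cross-sections of foams. The legs of $H$ have thickness $1$.}
\label{fig:D}
\end{figure}

Euler characteristics can be read off from $D$. Color $F=\Phi_D$, and let $D_{ij}$ consist of the edges of $D$ whose color contains exactly one of $i,j$. If $D_{ij}$ is a union, possibly empty, of arcs from bottom to top, then $F_{ij}$ is a product and $\chi(F_{ij})=0$. Suppose instead that $D_{ij}$ is a single arc with both ends on one side, and that $\nu$ of the two walls lie in $F_{ij}$ outside the half-disk it cuts off. Then $F_{ij}$ consists of a disk, glued along $2\nu$ segments to $\nu$ strips, and some annuli. So
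\begin{equation}
\label{eq:euler}
\chi(F_{ij})=1-\nu.
\end{equation}

\begin{proposition}
\label{prop:local}
Write any of {\rm (R2)--(R5)} as $\Gamma=\sum_\alpha m_\alpha\Gamma_\alpha$, where the $m_\alpha$ are monomials in $q^{\pm1},a_1^{\pm1},\ldots,a_N^{\pm1}$ and zero diagrams are omitted. Then $\Gamma$ has a decomposition $\Phi_\alpha:\Gamma_\alpha\to\Gamma$ in which the degrees of $\Phi_\alpha$ are the exponents of $m_\alpha$. Relation {\rm (R1)} is realized by a sequence of decompositions, each consisting of one foam of degree zero.
\end{proposition}

\begin{proof}
In each case $M$ is block diagonal, with blocks indexed by colorings of the part of the web which does not change. We write $\doteq$ for equality up to a power of $\sqrt{-1}$ independent of decorations. In the first three cases below, every $\chi(F_{ij}\setminus\LL)$ is zero and $M$ is a permutation matrix up to such powers, so it suffices to name the foams.

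\smallskip
(R1) An edge of thickness $0$ from a split to a merge is a rung, and is created by $\Phi_Z$. A loop of thickness $0$ is created by $S^1\times Z$. These two moves suffice. Indeed, if no $0$-edge runs from a split to a merge, then each $0$-edge leaving a split is followed by two more such edges, so by counting there are none. Symmetrically no $0$-edge enters a merge, and then there are no $0$-edges at all.

\smallskip
(R2) Use the cone which interpolates between the two webs.

\smallskip
(R5) For each $A$, use the cup which bounds the circle and meets $\LL$ in one point labeled $A$. Its annular degree is $\pm w_A$.

\smallskip
(R3) Use $\Phi_Y$ with the decoration $y^m$ on the facet of the rung $\sE$, for $0\leq m<k$. In a block, the rung $\sE^{(k)}$ has a fixed color $A$, and the rows are indexed by the color $i\in A$ of $\sE$. By \eqref{eq:euler} we have $\chi(F_{il})=1$ for $l\in A\setminus\{i\}$, and the other surfaces are products. So the entry in row $i$ and column $m$ is
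\[
\doteq\ x_i^m\prod_{l\in A\setminus\{i\}}(x_i-x_l)^{-1/2}.
\]
This is a Vandermonde matrix with rows rescaled by units. The degrees $2m+1-k$ are the exponents in $[k]_q$, and they sum to zero.

\smallskip
(R4) Exchanging left and right if necessary, assume $\lambda\geq0$. Use $\Phi_H:\sF\sE\to\sE\sF$, together with $\Phi_U:\id\to\sE\sF$ decorated by $y^m$ on $[0,1]\times U$, for $0\leq m<\lambda$.

Fix a block. At the bottom of the ladder, let $A$ be the set of elements held only by the left upright, and $B$ the set held only by the right one. Then $\#A-\#B=\lambda$. If the sets held at the top differ from those at the bottom, then some $i\in A$ and $j\in B$ have traded places. In this case $\sE\sF$, $\sF\sE$ and $\Phi_H$ each have one coloring, $\id$ has none, and all the surfaces are products. The block is a single entry $\doteq1$.

Otherwise the two rungs have the same color. This is any $i\in A$ for $\sE\sF$ and any $j\in B$ for $\sF\sE$, while $\id$ has one coloring. Set
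\[
u_i=\frac{\prod_{l\in B}(x_i-x_l)^{1/2}}{\prod_{l\in A\setminus\{i\}}(x_i-x_l)^{1/2}},\qquad
v_j=\frac{\prod_{l\in A}(x_j-x_l)^{1/2}}{\prod_{l\in B\setminus\{j\}}(x_j-x_l)^{1/2}}.
\]
For $\Phi_U$, equation \eqref{eq:euler} shows that $\chi(F_{il})$ is $1$ for $l\in A\setminus\{i\}$, is $-1$ for $l\in B$, and is $0$ otherwise. Pairs not involving $i$ give products. So the entry in row $i$ and column $m$ is $\doteq u_ix_i^m$, of degree $2m+1-\lambda$.

The foam $\Phi_H$ has one coloring for each pair $(i,j)$, with $\{i,j\}$ on the crossbar. The same count applies to $F_{il}$ and, symmetrically, to $F_{jl}$, with one exception: $H_{ij}$ consists of two arcs from bottom to top, so $\chi(F_{ij})=0$. The entry in row $i$ and column $j$ is therefore $\doteq u_iv_j/(x_i-x_j)$, of degree $0$. Thus the degrees are as claimed, and they sum to zero.

After rescaling rows and columns by units, the block is the square matrix
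\[
\left(\ \frac{\varepsilon_{ij}}{x_i-x_j}\ \ \middle|\ \ x_i^m\ \right)_{i\in A;\ j\in B,\ 0\leq m<\lambda}
\]
with $\varepsilon_{ij}\doteq1$. Reduce it modulo a prime and choose an injection $\pi:B\to A$. For every $j\in B$, multiply column $j$ by $x_{\pi(j)}-x_j$, and then set $x_j=x_{\pi(j)}$. Column $j$ is left with a single nonzero entry, in row $\pi(j)$. The determinant becomes a nonzero multiple of the Vandermonde determinant in the variables $x_i$, $i\in A\setminus\pi(B)$. Hence it was nonzero to begin with.
\end{proof}

\subsection{Closed ladders and the main theorem}
\label{sec:main}

A \emph{closed ladder} is an annular web drawn as a ladder in polar coordinates. Its uprights are circles about the puncture, its rungs lie on distinct rays, and ``up'' means counterclockwise.

\begin{lemma}
\label{lem:ladder}
Up to isotopy and {\rm (R1)}, every annular web is a closed ladder.
\end{lemma}

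\begin{proof}
Draw the web using radial segments and arcs of circles about the puncture. Make each vertex a letter T whose stem is radial and whose bar contains the thick edge, and put the maximal arcs on distinct circles. Each maximal arc is coherently oriented, so it can be completed to an oriented circle by an edge of thickness $0$. The corners of the drawing then become vertices. Wherever a radial segment crosses a new edge, make it follow that edge for a short distance, in the direction of the edge, before continuing. Every radial segment now joins neighboring circles, and a small perturbation puts the segments on distinct rays.
\end{proof}

\begin{theorem}
\label{thm:main}
The state space of any annular web $\Gamma$ is a finitely generated free $\Z\oplus\Z^N$-graded $R_N$-module. Its graded rank satisfies the MOY relations and the essential circle relation {\rm (R5)}, and these relations suffice to compute it. Moreover, $\Gamma$ is unimodular.
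\end{theorem}

\begin{proof}
Call a web \emph{good} if it is unimodular and (R1)--(R5) express it, over $\Q(q)[a_1^{\pm1},\ldots,a_N^{\pm1}]$, as a multiple of the empty web. The empty web is good, and we count zero diagrams as good. Lemma \ref{lem:criterion} and Proposition \ref{prop:local} give the following rules.
\begin{itemize}
\item In each of (R1)--(R3), if one of the two webs is good then so is the other.
\item In (R4), if $\id$ and one of $\sE\sF$, $\sF\sE$ are good then so is the other.
\item Adding a circle as in (R5) to a good web gives a good web.
\end{itemize}

We claim that every web is good. By Lemma \ref{lem:ladder} and (R3), it suffices to treat a closed ladder $\Gamma$ whose rungs have thickness $1$. If there are no rungs, use (R5). Otherwise the rays through the rungs cut the plane into sectors. Number the uprights $1,2,\ldots$ from the inside, and define the \emph{moment} of a sector to be $\sum_t t\,k_t$, where $k_t$ is the load of the $t$-th upright in that sector. We induct on the number of rungs, and then on the sum of the moments of all sectors, which is a nonnegative integer.

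Going counterclockwise, the moment rises by $1$ at an outward rung and falls by $1$ at an inward rung. So a sector of largest moment begins with an outward rung and ends with an inward one. Let $\Gamma'$ be obtained by exchanging the order of these two rungs. This lowers the moment of that sector by $2$ and leaves the others unchanged, so $\Gamma'$ is good. If the two rungs share no upright, then $\Gamma$ is isotopic to $\Gamma'$. If they share exactly one, then they both enter it or both leave it, and $\Gamma$ and $\Gamma'$ differ by (R2). If they share two, then $\Gamma$ and $\Gamma'$ are related by (R4), in which $\id$ has fewer rungs and is good. In every case $\Gamma$ is good, which proves the claim.

All webs are thus unimodular, and by Lemma \ref{lem:criterion} all the decompositions of Proposition \ref{prop:local} induce isomorphisms. So the graded rank satisfies (R1)--(R5). By the claim, these relations compute it from the value $1$ on the empty web. Finally, Lemma \ref{lem:equivalent} lets us replace (R1)--(R4) by the MOY relations.
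\end{proof}

\end{document}
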